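\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Symmetric arrays and the discrete spectrum of speeds of hereditary properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\abar{\overline{a}}
\def\ibar{\overline{\imath}}
\def\jbar{\overline{\jmath}}
\def\A{{\cal A}}
\def\HH{{\cal H}}
\def\GG{{\cal G}}
\def\M{{\mathbb M}}
\def\N{{\mathbb N}}
\def\Aut{{\rm Aut}}
\def\Sym{{\rm Sym}}
\def\Alt{{\rm Alt}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We call a finite structure {\em reduced} if it has no long array of interchangeable blocks, and we use this notion to find all speeds of hereditary properties in finite relational languages below $n!/c^n$. Either the speed is at least $n!/c^n$ for all $n$, where $c$ depends only on the arity, or it is $n!\,((\beta+o(1))/\log_{(d)}n)^{n/k}$ for a constant $\beta>0$ and integers $d\ge0$, $k\ge1$, where $\log_{(d)}$ is the $d$-fold logarithm. Consequently, in arbitrary languages the penultimate range begins at the Bell numbers, up to a factor $e^{o(n)}$, and it contains infinitely many jumps.
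\end{abstract}

\section{Introduction}

In \cite{LT1}, Laskowski and Terry characterized mutual algebraicity by counting the quantifier-free types that support large arrays. The application they had in view concerns {\em hereditary properties}, i.e., classes $\HH$ of finite structures closed under isomorphisms and substructures. The {\em speed} of $\HH$ is the number $|\HH_n|$ of members with universe $[n]$. Extending results on graphs from \cite{SZ,BBW1}, they proved in \cite{LT2} that in any finite relational language the speed is at most exponential, or is $n^{(1-1/k+o(1))n}$ for an integer $k\ge2$, or is at least $n^{(1-o(1))n}$. The last bound opens the {\em penultimate range}, higher up in which speeds can oscillate widely \cite{BBW2,LT2}. For graphs this range begins at the Bell numbers \cite{BBW3}. Laskowski and Terry ask for an analogue of that result in arbitrary languages. They also ask whether there are jumps inside the penultimate range, at least among properties defined by finitely many forbidden substructures.

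We determine the whole spectrum of speeds up to the point where it ceases to be discrete. Write $\log_{(0)}n=n$ and $\log_{(d+1)}n=\log\log_{(d)}n$. Theorem~\ref{main} gives a constant $c$, depending only on the arity, such that if a hereditary property with arbitrarily large members has $|\HH_n|<n!/c^n$ for even one $n$, then
$$|\HH_n|=n!\left(\frac{\beta+o(1)}{\log_{(d)}n}\right)^{n/k}$$
for some integers $d\ge0$ and $k\ge1$. Here $\beta=\gamma$ if $d\ge1$ and $\beta=ek\gamma$ if $d=0$, where $\gamma$ is a positive multiple of $1/k!$. Such a property is defined by finitely many forbidden substructures and is a finite union of ages of explicit tree-like structures. Every triple $(d,k,\gamma)$ occurs, and every pair $(d,k)$ occurs already for graphs. The case $d=0$ recovers the factorial jumps of \cite{LT2}, with the error $n^{o(n)}$ improved to $e^{o(n)}$. The cases $d\ge1$ all lie in the penultimate range, and the slowest of them is that of the Bell numbers.

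The closest earlier work is by Bodor, Braunfeld and Hanson \cite{BBH}. They show that monadic stability marks a gap in the labelled growth of $\omega$-categorical structures. Using M\"ahlmann's theorem on shrub-depth \cite{Ma}, they obtain a corresponding gap for hereditary graph properties. So for graphs the existence of a gap near $n!/c^n$ is not new. To our knowledge the dichotomy is new in higher arity, and the classification of the speeds with $d\ge1$ is new even for graphs. Our template structures are a concrete form of Lachlan's hereditarily cellular structures \cite{La,Bo}, and iterated logarithms appear in Braunfeld's study of their unlabelled growth \cite{Br}.

The method is to replace arrays of realizations of a type by arrays of blocks that can be interchanged by automorphisms. A structure with no long array of this kind has few automorphisms, and it has substructures of almost every size with the same property. Every other finite structure arises from such a one by lengthening arrays, in a canonical way. Apart from standard facts on alternating groups, we rely only on Higman's lemma and on a bound of Praeger and Saxl for primitive groups.

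\section{Preliminaries}

{\bf Until Section~\ref{jumps}, $L$ consists of finitely many relation symbols of arity at most $r$, where $r\ge2$, and $\lambda\ge10r$ is an integer.}

\medskip
All structures other than those denoted $\M$ are finite, and the empty structure is allowed. We identify subsets with substructures. The {\em age} of a structure is the class of finite structures that embed in it. The letter $\abar$ always denotes an $r$-tuple, and $\abar\equiv\abar'$ means that the two tuples have the same quantifier-free type. A set {\em misses} $\abar$ if it contains no entry of $\abar$. We constantly use that a permutation $g$ is an automorphism if and only if $\abar\equiv g\abar$ for every $\abar$. In particular, $g$ is an automorphism if on each $\abar$ it agrees with some automorphism.

\begin{Definition}
A {\em swap} of disjoint sets $B,D\subseteq M$ is an automorphism of $M$ of order two that interchanges $B$ and $D$ and fixes all other points. A {\em symmetric array} of $M$, or simply an {\em array}, is a set $\A$ of pairwise disjoint non-empty subsets of $M$, its {\em blocks}, any two of which have a swap. Its {\em length} is $|\A|$, and its {\em width} is the size of a block. We say $\A$ {\em lies in} $X$ if $\bigcup\A\subseteq X$.
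\end{Definition}

Choosing swaps of one block with each of the others puts {\em coordinates} on $\A$. These identify the blocks with each other, and every permutation of the blocks then acts as an automorphism fixing all points outside $\bigcup\A$. Note also that for pairwise disjoint sets, having a swap is a transitive relation.

\begin{Definition}
An array of width $s$ is {\em excessive} if its length is greater than $\lambda s$, and is {\em full} if its length is greater than $\lambda s-r$. A structure is {\em $\lambda$-reduced} if it has no excessive array.
\end{Definition}

A full array of width $s$ has more than $9rs$ blocks. This justifies all choices below of a block avoiding a few given points. The next theorem is proved in Appendix~\ref{app}.

\begin{Theorem}\label{group}
There is $c_0=c_0(r,\lambda)\ge1$ such that $|\Aut(M)|\le c_0^{|M|}$ for every $\lambda$-reduced $M$.
\end{Theorem}

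\section{Full and indecomposable arrays}

\begin{Definition}
An array is {\em decomposable} if one can choose a non-empty proper subset of each block so that the chosen sets form an array.
\end{Definition}

Every array can be shrunk to an indecomposable array of the same length. If $M$ has no excessive array of width less than $s$, then every full array of width at most $s$ is indecomposable, because $\lambda s'-r\ge\lambda(s'-1)$ for all $s'$.

The first lemma adapts the classical commutator trick for permutations whose supports overlap.

\begin{Lemma}\label{cross}
Suppose $Y\subseteq N$, $\A$ is a full array of $Y$ of width $s$, and $\A'$ is an array of $N$ of width at most $s$. Suppose $B\in\A$ and $B'\in\A'$ satisfy $\emptyset\ne B\cap B'\ne B$, and that more than $r$ blocks of $\A'$ are contained in $Y\setminus B$. Then $\A$ is decomposable in $Y$.
\end{Lemma}

\begin{proof}
Fix coordinates on $\A$. Put $Z=B\cap B'$, and for $E\in\A$ let $Z_E\subseteq E$ correspond to $Z$.

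\medskip\noindent{\bf Claim.} If $D\ne E$ are blocks of $\A$ and $D$ misses $\abar\in Y^r$, then moving the entries of $\abar$ in $Z_E$ to the corresponding points of $D$ preserves the type of $\abar$.

\medskip
Since the blocks can be permuted freely, it is enough to treat $E=B$ and, for each $\abar$, one $D$ of our choosing. Choose $D'\in\A'$ inside $Y\setminus B$ and missing $\abar$. Then choose $D\in\A$ missing $\abar$ and disjoint from $B'\cup D'$. Let $x$ be a swap of $B'$ and $D'$ in $N$, and let $y$ be the coordinate swap of $B$ and $D$ in $Y$. Apply $x,y,x,y$ to $\abar$ in turn. An entry in $Z$ visits $D'$, returns, and ends at the corresponding point of $D$. An entry in $B\setminus Z$ visits $D$ and returns, and an entry in $B'\setminus Z$ visits $D'$ and returns. No other entry moves. Every tuple along the way lies in $Y$, so each step preserves the type. This proves the Claim.

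Let $g$ interchange $Z_E$ and $Z_F$ according to the coordinates, fixing all else. Given $\abar$, choose two further blocks $D_1,D_2$ missing it. In $\abar$, move the entries in $Z_E$ to $D_1$ and then those in $Z_F$ to $D_2$. In $g\abar$, move the entries in $Z_F$ to $D_1$ and then those in $Z_E$ to $D_2$. The results coincide, so $\abar\equiv g\abar$. Thus the sets $Z_E$ form an array.
\end{proof}

\begin{Lemma}\label{nest}
Let $\A,\A'$ be full indecomposable arrays of $M$ of widths $s\ge s'$, and suppose $B\in\A$ meets $B'\in\A'$. Then either $\A'$ lies in $B$, or $B=B'$ and $\A\cup\A'$ is an array.
\end{Lemma}

\begin{proof}
If more than $r$ blocks of $\A'$ are disjoint from $B$, then Lemma~\ref{cross} gives $B\subseteq B'$, so $B=B'$. This always applies when $s=s'$, as $B$ meets at most $s$ blocks of $\A'$. Hence the blocks of two full indecomposable arrays of the same width are pairwise equal or disjoint. If two such arrays share a block, their union is an array.

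So assume that $B$ meets all but at most $r$ blocks of $\A'$. Fix coordinates on $\A'$, and let $g$ be the coordinate swap of two of its blocks. Then $g$ fixes a point of $B$, so the previous paragraph, applied to $\A$ and $g\A$, gives $gB=B$. It follows that the sets $E\setminus B$, for $E\in\A'$, correspond to one another, and that each is a proper subset of its block.

Let $g_0$ agree with $g$ outside $B$ and be the identity on $B$. Given $\abar$, choose $D\in\A\setminus\{B\}$ missing $\abar$ and fixed pointwise by $g$, and let $y$ be a swap of $B$ and $D$. Then $ygy$ agrees with $g_0$ on $\abar$. So $g_0$ is an automorphism. As $\A'$ is indecomposable, the sets $E\setminus B$ must be empty.
\end{proof}

\begin{Lemma}\label{extend}
Let $\A$ be a full array of $M$ of width $s$, and let $B\in\A$. If an automorphism $g$ of $M\setminus B$ moves at most $2s$ points, then its extension by the identity is an automorphism of $M$.
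\end{Lemma}

\begin{proof}
Given $\abar$, choose $D\in\A\setminus\{B\}$ missing $\abar$ and fixed pointwise by $g$, and let $y$ be a swap of $B$ and $D$. Then $y\abar$ lies in $M\setminus B$, so $\abar\equiv y\abar\equiv gy\abar\equiv ygy\abar=g\abar$.
\end{proof}

\section{Reduced substructures of every size}

The next proposition plays the role that the Schmerl--Trotter theorem \cite{ST} plays for prime structures. It is the reason our lower bound holds for all $n$, and not only for infinitely many.

\begin{Proposition}\label{grow}
Suppose $M$ is $\lambda$-reduced and $Y\subsetneq M$ is $2\lambda$-reduced. Then there is $S\subseteq M\setminus Y$ with $1\le|S|\le r$ such that $Y\cup S$ is $2\lambda$-reduced.
\end{Proposition}

\begin{proof}
In this proof, `full' and `excessive' refer to $2\lambda$. All full arrays of $Y$ are indecomposable. Observe that if $|S|\le r$ and $Y\cup S$ has an excessive array $\A'$, then some block $B'\in\A'$ meets $S$, and the blocks of $\A'$ contained in $Y$ form a full array $\A'_0$ of $Y$. So if $Y$ has no full array, any singleton $S$ will do.

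Otherwise put $B_0=Y$. As long as some full array of $Y$ lies in $B_j$, choose such an array $\A_{j+1}$ of greatest width, and choose a block $B_{j+1}\in\A_{j+1}$. This stops with some $\A_h$, where $h\ge1$. No full array lies in $B_h$, and hence, by symmetry, none lies in any block of $\A_h$.

Since $M$ is $\lambda$-reduced, $\A_h$ is not an array of $M$. So there is a swap $\sigma$ in $Y$ of two blocks of $\A_h$ whose extension by the identity is not an automorphism of $M$. Among the tuples $\abar\in M^r$ with $\abar\not\equiv\sigma\abar$, choose one for which the set $S$ of entries outside $Y$ is smallest. Then $1\le|S|\le r$. Suppose that $N=Y\cup S$ has an excessive array $\A'$, of width $s'$, and take $B'$ and $\A'_0$ as above.

\medskip\noindent{\bf Claim.} $B'$ meets one of the two blocks moved by $\sigma$.

\medskip
As $\A'_0$ does not lie in a block of $\A_h$, Lemma~\ref{nest} shows that each block of $\A_h$ meets at most one block of $\A'_0$. So we can choose $D'\in\A'_0$ missing $\abar$ and fixed pointwise by $\sigma$. Let $x$ be a swap of $B'$ and $D'$ in $N$. If the Claim fails, then $x$ commutes with $\sigma$, and
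$$x\abar\equiv\abar\not\equiv\sigma\abar\equiv x\sigma\abar=\sigma x\abar.$$
But the entries of $x\abar$ outside $Y$ form the smaller set $S\setminus B'$. This proves the Claim.

The choice of $B_h$ within $\A_h$ was arbitrary, so we may assume $B'$ meets $B_h$. Let $j$ be greatest such that $\A'_0$ lies in $B_j$. Then $j<h$, and $s'\le|B_{j+1}|$ by the choice of $\A_{j+1}$. By Lemma~\ref{nest}, at most one block of $\A'_0$ meets $B_{j+1}$. The set $B'\cap B_{j+1}$ is non-empty because $B_h\subseteq B_{j+1}$. It has fewer than $s'$ points because $B'$ meets $S$, so it is not all of $B_{j+1}$. By Lemma~\ref{cross}, $\A_{j+1}$ is decomposable in $Y$, a contradiction.
\end{proof}

\begin{Corollary}\label{lower}
There is $c=c(r,\lambda)$ such that every hereditary property $\HH$ with arbitrarily large $\lambda$-reduced members has $|\HH_n|\ge n!/c^n$ for all $n\ge1$.
\end{Corollary}

\begin{proof}
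Take a $\lambda$-reduced $M\in\HH$ with $|M|\ge n$. Starting from $\emptyset$, Proposition~\ref{grow} yields a $2\lambda$-reduced $Y\subseteq M$ whose size $m$ satisfies $n-r<m\le n$. Each of the $m!/|\Aut(Y)|$ copies of $Y$ on $[m]$ extends to a member of $\HH_n$. With $c_0=c_0(r,2\lambda)$ from Theorem~\ref{group}, we get $|\HH_n|\ge n!/(n^rc_0^n)\ge n!/(2^rc_0)^n$.
\end{proof}

\section{Templates and admissible substructures}

We now show that every finite structure is obtained canonically from a reduced one.

\begin{Definition}
A {\em template} is a finite rooted tree $\tau$ together with pairwise disjoint finite sets $O_u$, for $u\in\tau$, where $O_u\ne\emptyset$ for every leaf $u$ other than the root. Let $\Omega_\tau$ be the set of pairs $(o,\ibar)$ such that $o\in O_u$ and $\ibar\in\N^{{\rm depth}(u)}$ for some $u$.

The {\em cell} of {\em kind} $u$ with address $\ibar\in\N^{{\rm depth}(u)}$ consists of all $(o,\jbar)\in\Omega_\tau$ such that $\jbar$ extends $\ibar$ and $o\in O_v$, where $v$ is $u$ or a descendant of $u$. Those with $v=u$ are its {\em own points}. The cells of a given non-root kind whose addresses agree except in the last coordinate form a {\em family}.

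Let $\Gamma_\tau$ be the group generated by the permutations of the cells of a single family, acting by changing that coordinate. A {\em template structure} is an $L$-structure $\M$ on some $\Omega_\tau$ with $\Gamma_\tau\le\Aut(\M)$.
\end{Definition}

\begin{Definition}
Define $w_u=|O_u|+\sum_v\lambda w_v^2$, where $v$ runs over the children of $u$. An {\em admissible} subset of $\Omega_\tau$ is formed as follows. Choose the root cell. Whenever a cell of kind $u$ is chosen, keep its own points, and for each child $v$ of $u$ choose finitely many, but at least $\lambda w_v$, of the cells of kind $v$ inside it.

The cells and families of an admissible set $M$ are the traces on $M$ of the chosen ones. A family of kind $v$ is {\em oversized} if it has more than $\lambda w_v$ cells. Let $s(M)$ be the least $w_v$ such that $M$ has an oversized family of kind $v$. If there is none, then $s(M)=\infty$ and $M$ is {\em minimal}.

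A template structure is {\em tight} if, in a minimal admissible substructure, every array whose length is at least $\lambda$ times its width is a family.
\end{Definition}

All minimal admissible sets are conjugate under $\Gamma_\tau$. Any set of at most $\lambda$ points can be moved by $\Gamma_\tau$ into any given admissible set. A cell of kind $v$ in an admissible $M$ has at least $w_v$ points. If $w_v\le s(M)$, then it has exactly $w_v$ points, and its family is an array of $M$.

\begin{Lemma}\label{core}
Every $\lambda$-reduced $C$ is isomorphic to a minimal admissible substructure of a tight template structure $\M_C$.
\end{Lemma}

\begin{proof}
Call an array of $C$ {\em saturated} if its length is $\lambda$ times its width. Saturated arrays are indecomposable and are not properly contained in any array. By Lemma~\ref{nest}, given two distinct saturated arrays, either their unions are disjoint or one lies in a block of the other.

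Give the root one child for each outermost saturated array, and let its own points be the points in none of these arrays. For each of these arrays, fix coordinates, repeat the construction inside one block, and copy the result to the other blocks. Automorphisms permute the saturated arrays. So this identifies $C$ with a minimal admissible subset of some $\Omega_\tau$, in such a way that the families are exactly the saturated arrays and permuting the cells of a family is an automorphism of $C$.

The $\Gamma_\tau$-orbit of a tuple is determined by the first components of its entries and by which entries share cells of which kinds. Hence two tuples of $C$ in the same $\Gamma_\tau$-orbit have the same type in $C$. As every $r$-tuple can be moved into $C$, the relations of $C$ extend uniquely to $\Gamma_\tau$-invariant relations on $\Omega_\tau$.
\end{proof}

\begin{Lemma}\label{visible}
Let $M$ be an admissible substructure of a tight template structure. Every array of $M$ of width $s'\le s(M)$ and length at least $\lambda s'$ is a subset of a family. In particular, $s(M)$ is the least width of an excessive array of $M$, and the families of kinds $v$ with $w_v\le s(M)$ are exactly the maximal arrays with these bounds on width and length.
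\end{Lemma}

\begin{proof}
The second assertion follows from the first, which we prove by induction on $|M|$. For minimal $M$ it is the definition of tightness. Otherwise put $s=s(M)$, let $\A$ be an oversized family of a kind $v$ with $w_v=s$, and take $B\in\A$. Then $M'=M\setminus B$ is admissible and $s(M')\ge s$. By induction, $M'$ has no excessive array of width less than $s$. So $\A$ is indecomposable, since a decomposition would give such an array.

Let $\A'$ be an array as in the statement, and suppose first that it is indecomposable. By Lemma~\ref{nest} there are three cases.
\begin{itemize}
\item If $\bigcup\A'$ is disjoint from $B$, apply induction to $M'$. The cells of size at most $s$ in $M'$ are also cells of $M$.
\item If $\A'$ lies in $B$, interchange $B$ with another cell of $\A$ by an element of $\Gamma_\tau$. This reduces to the first case.
\item If $B\in\A'$, then $(\A\cup\A')\setminus\{B\}$ is an array of $M'$. By induction it is a subset of a family, necessarily $\A\setminus\{B\}$. So $\A'\subseteq\A$.
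\end{itemize}
If $\A'$ were decomposable, shrinking it would give an excessive indecomposable array of width less than $s$. By what we have just shown, this would be a subset of a family, contrary to the definition of $s$.
\end{proof}

\begin{Proposition}\label{canon}
\begin{enumerate}
\item Every finite $M$ is isomorphic to an admissible substructure of $\M_C$ for some $\lambda$-reduced $C\subseteq M$.
\item Every isomorphism between admissible substructures of a tight template structure carries families to families.
\end{enumerate}
\end{Proposition}

\begin{proof}
Both parts are by induction on the size.

(1) If $M$ is $\lambda$-reduced, use Lemma~\ref{core}. Otherwise let $\A$ be an excessive array of least width $s$, and take $B\in\A$. By induction we may regard $M'=M\setminus B$ as an admissible substructure of some $\M_C$ with $C\subseteq M'$. By Lemma~\ref{extend}, $M'$ has no excessive array of width less than $s$. So Lemma~\ref{visible} shows that $s(M')\ge s$ and that $\A\setminus\{B\}$ is a subset of a family. Add to this family one more cell $B^*$ of size $s$, obtaining an admissible $M^*$. We show that $M\cong M^*$.

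Fix $D_0\in\A\setminus\{B\}$, a swap $y$ of $B$ and $D_0$ in $M$, and a swap $y^*$ of $B^*$ and $D_0$ in $M^*$. Let $f:M\to M^*$ be the identity on $M'$ and be $y^*y$ on $B$. Given $\abar$ from $M$, choose $D\in\A\setminus\{B,D_0\}$ missing $\abar$, and let $z$ be a swap of $D_0$ and $D$ in $M'$. By Lemma~\ref{extend}, $z$ extends by the identity to both $M$ and $M^*$. The automorphism $zyz$ of $M$ sends $\abar$ to a tuple in $M'$, and the automorphism $zy^*z$ of $M^*$ sends $f\abar$ to the same tuple. So $\abar\equiv f\abar$.

(2) Let $f:M\to\widetilde M$ be the isomorphism. By Lemma~\ref{visible}, $s(M)=s(\widetilde M)$, and $f$ preserves the families whose kinds $v$ satisfy $w_v\le s(M)$. This settles the minimal case. Otherwise let $\A$ be an oversized family of width $s(M)$, and take $B\in\A$. Then $f\A$ is an oversized family as well, and by induction $f$ carries the families of $M\setminus B$ to those of $\widetilde M\setminus fB$. The families of $M$ are $\A$, those that lie in $B$, and those obtained from the other families of $M\setminus B$ by adding the points of $B$ to each cell in which $\A\setminus\{B\}$ lies. The same description applies to $\widetilde M$, so $f$ preserves all families.
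\end{proof}

\section{Counting admissible substructures}

Consider triples $\theta=(d,k,\gamma)$ with integers $d\ge0$, $k\ge1$ and real $\gamma>0$, ordered lexicographically. Put
$$\rho_\theta(n)=\left(\frac{ek\gamma}{n}\right)^{1/k}\ \hbox{ if } d=0,\qquad
\rho_\theta(n)=\left(\frac{\gamma}{\log_{(d)}n}\right)^{1/k}\ \hbox{ if } d\ge1.$$
If $\theta<\theta'$, then $\lim\rho_\theta(n)/\rho_{\theta'}(n)<1$. We write $\exp_{(d)}$ for the $d$-fold exponential and put $E_m(y)=\sum_{j\ge m}y^j/j!$. All power series below have non-negative coefficients.

\begin{Definition}
A series $A(x)=\sum a_nx^n$ has {\em type} $\theta=(d,k,\gamma)$ if
\begin{enumerate}
\item[(i)] $A(x)\le\exp_{(d+1)}((\gamma+o(1))x^k)$ as $x\to\infty$; and
\item[(ii)] for every large $n$ there is $m$ with $n-\sqrt n\le m\le n$ and $a_m^{1/m}\ge(1-o(1))\rho_\theta(m)$.
\end{enumerate}
\end{Definition}

Condition (i) implies $a_n^{1/n}\le(1+o(1))\rho_\theta(n)$. Indeed, $a_n\le A(x)/x^n$. If $d=0$, take $x^k=n/(k\gamma)$. If $d\ge1$, take $x^k=(1-\varepsilon)\log_{(d)}n/\gamma$, for which $\log A(x)=o(n)$, and let $\varepsilon\to0$.

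\begin{Lemma}\label{series}
Let $A=p\cdot\prod_{i=1}^qE_{m_i}(A_i)$, where $q\ge1$, $p$ is a non-zero polynomial, and the $A_i$ are non-zero series without constant term.
\begin{enumerate}
\item If all $A_i$ are polynomials and $\sum A_i$ has leading term $\gamma x^k$, then $A$ has type $(0,k,\gamma)$.
\item If each $A_i$ is a polynomial or has a type, and the greatest type that occurs is $(d,k,\gamma)$, then $A$ has type $(d+1,k,\gamma)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In both cases (i) follows from $A\le p\exp(\sum A_i)$. We check (ii).

(1) For each $A_i$ of degree $k$, with leading coefficient $\gamma_i$, take the leading term of $A_i^{j_i}/j_i!$, where $j_i=\lfloor j\gamma_i/\gamma\rfloor$. Take a fixed non-zero term from each remaining factor. By Stirling's formula, the product has coefficient $(e\gamma/j)^je^{o(j)}$, and its degree is $kj+O(1)$.

(2) Say $A_1=\sum a_mx^m$ has type $\theta=(d,k,\gamma)$. Choose $m$ as in (ii) with $m\sim k\log n$ if $d=0$, and with $m\sim\log n\log\log n$ if $d\ge1$. Let $bx^{n_0}$ be a fixed non-zero term in the product of the other factors, and put $j=\lfloor(n-n_0)/m\rfloor$ and $n'=n_0+jm$. Then $n-m\le n'\le n$, and the coefficient of $x^{n'}$ in $A$ is at least $ba_m^j/j!$. The $n'$-th root of this is at least
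$$(1-o(1))\,\rho_\theta(m)\,e^{-(\log n)/m}.$$
For either choice of $m$, this is asymptotic to $(\gamma/\log_{(d+1)}n)^{1/k}$.
\end{proof}

\begin{Proposition}\label{count}
Let $\M$ be an infinite tight template structure. There is $\theta=(d,k,\gamma)$, with $k!\gamma$ an integer, such that:
\begin{enumerate}
\item at most $n!((1+o(1))\rho_\theta(n))^n$ structures on $[n]$ are isomorphic to admissible substructures of $\M$; and
\item the age of $\M$ has speed at least $n!((1-o(1))\rho_\theta(n))^n$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For a leaf $v$, let $P_v$ be the group of those permutations of $O_v$ that give automorphisms of $\M$ when applied in a single cell of kind $v$, with all other points fixed. An {\em arrangement} on $[n]$ is a bijection from an admissible set onto $[n]$. We identify two arrangements if they differ by $\Gamma_\tau$ and by elements of the groups $P_v$ applied in individual leaf cells. Each arrangement induces a structure on $[n]$. The exponential generating function of arrangements is $A_{\rm root}$, where
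$$A_v=\frac{x^{w_v}}{|P_v|}\ \hbox{ for leaves $v$},\qquad
A_u=x^{|O_u|}\prod_{v\ {\rm child\ of}\ u}E_{\lambda w_v}(A_v)\ \hbox{ otherwise}.$$
By Lemma~\ref{series}, $A_{\rm root}$ has a type $\theta=(d,k,\gamma)$, in which $\gamma$ is a sum of terms $1/|P_v|$ with $P_v\le\Sym(k)$. This proves (1).

\medskip\noindent{\bf Claim.} There is a constant $K$ such that a structure induced by an arrangement with $\nu$ non-leaf cells is induced by at most $K^\nu$ arrangements, all with the same cells.

\medskip
By Proposition~\ref{canon}(2), all arrangements inducing the structure have the same cells and families, viewed inside $[n]$. For each non-leaf cell, including the root cell, record the names in $O_u$ of its own points and the kinds of the families directly inside it. For each of those families that consists of leaf cells, also record the names of the points in the cell containing the least number. There are boundedly many possible records per non-leaf cell. It remains to see that two arrangements with the same records are equal.

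Consider a family of leaf cells of kind $v$, its recorded cell $D$, and another of its cells $B$. Each of the two arrangements gives a swap of $B$ and $D$, by matching names. The product of these swaps is an automorphism that fixes all points outside $B\cup D$ and acts on $B$ as the permutation $\pi$ comparing the two namings of $B$. Use the first arrangement to regard the structure as an admissible $M\subseteq\M$, and extend $\pi$ by the identity to $\M$. Given $\abar$ from $\M$, some $g\in\Gamma_\tau$ fixes $B$ pointwise and moves $\abar$ into $M\setminus D$. Then
$$\abar\equiv g\abar\equiv\pi g\abar=g\pi\abar\equiv\pi\abar.$$
So $\pi$ comes from $P_v$, and the Claim follows.

Thus the number of induced structures is at least the number of arrangements counted with weight $K^{-\nu}$. The generating function $\sum a_mx^m$ of this weighted count is given by the recursion above with a factor $1/K$ at each non-leaf. By Lemma~\ref{series} it also has type $\theta$. Since $\M$ is infinite, the speed of its age at $n$ is at least $m!\,a_m$ for every $m\le n$. Taking $m$ as in (ii), we have $n!/m!=e^{o(n)}$, and (2) follows.
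\end{proof}

\begin{Lemma}\label{entire}
For every $c$, the age of any template structure has speed $o(n!/c^n)$.
\end{Lemma}

\begin{proof}
The speed is at most the number of orbits of $\Gamma_\tau$ on injective $n$-tuples. The exponential generating function of these numbers is $F_{\rm root}$, where $F_u=(1+x)^{|O_u|}\prod_v\exp(F_v-1)$ and $v$ runs over the children of $u$. This is an entire function.
\end{proof}

\section{Speeds and reduced structures}

We can now prove the main theorem. Finiteness of a class of structures is always meant up to isomorphism.

\begin{Theorem}\label{main}
For every $r\ge2$ there is a constant $c$ with the following property. Let $L$ be a finite relational language of arity at most $r$, and let $\HH$ be a hereditary $L$-property with arbitrarily large members. The following are equivalent.
\begin{enumerate}
\item $|\HH_n|<n!/c^n$ for some $n\ge1$;
\item $\HH$ has only finitely many $20r$-reduced members;
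\item for every $\lambda\ge10r$, $\HH$ has only finitely many $\lambda$-reduced members;
\item $\HH$ is the union of the ages of finitely many template structures;
\item there is $\theta=(d,k,\gamma)$, with $k!\gamma$ a positive integer, such that
$$|\HH_n|=n!\,\big((1+o(1))\rho_\theta(n)\big)^n.$$
\end{enumerate}
When these hold, $\HH$ is well-quasi-ordered by embeddability and is defined by finitely many forbidden substructures.
\end{Theorem}

\begin{proof}
Let $c=c(r,20r)$ be as in Corollary~\ref{lower}, which then gives $(1)\Rightarrow(2)$. The implication $(4)\Rightarrow(1)$ is Lemma~\ref{entire}, and $(5)\Rightarrow(1)$ holds because $\rho_\theta(n)\to0$.

$(2)\Rightarrow(3)$: By Proposition~\ref{canon}(1) with $\lambda=20r$, $\HH$ is contained in the union of the ages of finitely many template structures. By Lemma~\ref{entire} and Corollary~\ref{lower}, it cannot have arbitrarily large $\lambda$-reduced members for any $\lambda$.

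Now assume (3). We first prove the last assertion. Let $\HH^+$ consist of $\HH$ together with the minimal finite structures that are not in $\HH$. This class is hereditary. By Proposition~\ref{grow}, a non-empty $10r$-reduced $F\in\HH^+$ has a proper $20r$-reduced substructure with at least $|F|-r$ points, and that substructure belongs to $\HH$. So $\HH^+$ has only finitely many $10r$-reduced members. By Proposition~\ref{canon}(1), every member of $\HH^+$ is isomorphic to an admissible substructure of one of finitely many template structures.

Higman's lemma \cite{Hi} says that the finite sequences over a well-quasi-order are well-quasi-ordered by subsequence domination. Applied level by level from the leaves, it shows that the admissible subsets of $\Omega_\tau$ are well-quasi-ordered by inclusion up to $\Gamma_\tau$. Hence $\HH^+$ is well-quasi-ordered by embeddability. The minimal structures not in $\HH$ form an antichain in $\HH^+$, so there are only finitely many of them.

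$(3)\Rightarrow(4),(5)$: Choose $\lambda\ge10r$ at least as large as the size of each of these minimal structures. Let $C\in\HH$ be $\lambda$-reduced. Every substructure of $\M_C$ with at most $\lambda$ points embeds in $C$, so the age of $\M_C$ is contained in $\HH$. Conversely, every member of $\HH$ is isomorphic to an admissible substructure of one of these finitely many $\M_C$. This gives (4). At least one $\M_C$ is infinite. Taking the greatest of the triples supplied by Proposition~\ref{count} gives (5).
\end{proof}

When (5) holds, the triple $\theta$ is unique, and we call it the {\em type} of $\HH$.

\section{Identifying the jumps}\label{jumps}

The languages of \cite{LT1,LT2} may also contain finitely many constant symbols. These do not affect the list of speeds.

\begin{Corollary}\label{const}
Let $L$ have finitely many constant symbols and finitely many relation symbols of arity at most $r$, and let $\HH$ be a hereditary $L$-property with arbitrarily large members. Then either $|\HH_n|\ge n!/c^n$ for all large $n$, or the speed of $\HH$ is as in Theorem~\ref{main}(5).
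\end{Corollary}

\begin{proof}
Split $\HH$ into finitely many parts according to the isomorphism type of the substructure formed by the constants. Consider a part in which this substructure has $q$ points. Delete those points, and add a relation symbol for each way of substituting constants into some, but not all, places of a relation symbol of $L$. This gives a hereditary property $\HH'$ without constants, and the part contributes exactly $\frac{n!}{(n-q)!}|\HH'_{n-q}|$ to $|\HH_n|$. Apply Theorem~\ref{main} to each $\HH'$ that has arbitrarily large members.
\end{proof}

The Bell numbers have generating function $\exp(e^x-1)$. So equivalence relations have type $(1,1,1)$, which is the least possible type with $d\ge1$. This gives the Bell jump in all languages.

\begin{Corollary}\label{bell}
For $\HH$ as in Corollary~\ref{const}, either $|\HH_n|=n^{(1-1/k)n}(\alpha+o(1))^n$ for some integer $k\ge1$ and real $\alpha>0$, or $|\HH_n|\ge B_ne^{-o(n)}$, where $B_n$ is the $n$-th Bell number.
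\end{Corollary}

For graphs one has $|\HH_n|\ge B_n$ eventually in the second case \cite{BBW3}, but that inequality does not extend. The $3$-uniform hypergraphs that are disjoint unions of cliques correspond to the partitions with no class of size two. They have type $(1,1,1)$ and speed less than $B_n$ for all $n\ge2$.

Next we show that the list of types cannot be shortened.

\begin{Proposition}
Every triple $(d,k,j/k!)$ with $j\ge1$ is the type of a hereditary property in some finite relational language. Every pair $(d,k)$ occurs in the type of a hereditary property of graphs.
\end{Proposition}

\begin{proof}
Note first that if the exponential generating function of $\HH$ lies coefficientwise between two series of type $\theta$, then $\HH$ has type $\theta$, by Theorem~\ref{main}.

For $k\ge2$, start with the $k$-uniform hypergraphs whose edges are pairwise disjoint and carry one of $j$ colours. Their generating function is $\exp(x+jx^k/k!)$. For $k=1$, start with $j$-coloured sets, which give $\exp(jx)$. Now add $d$ equivalence relations, each coarser than the previous one, so that no edge meets two classes. Each new relation replaces the generating function $F$ by $\exp(F-1)$. Lemma~\ref{series} gives the required type.

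For graphs, let $\GG_0$ consist of the graphs whose components have at most $k$ vertices. Let $\GG_{d+1}$ consist of the graphs each of whose components is the complement of a member of $\GG_d$. These properties are hereditary. Let $C_d$ be the exponential generating function of the connected members of $\GG_d$, so that $E_1(C_d)$ counts all non-empty members. A disconnected graph has a connected complement, so $E_2(C_d)\le C_{d+1}\le E_1(C_d)$ coefficientwise. As $C_0$ is a polynomial with leading term $\gamma x^k$ for some $\gamma>0$, Lemma~\ref{series} shows that $\GG_d$ has type $(d,k,\gamma)$.
\end{proof}

\begin{Remark}
The spectrum stops being discrete on the other side of the dichotomy. For any real $b\in[1,2]$, choose a factor-closed set of binary words with growth rate $b$, such as the words of the $b$-shift. Let $\HH$ consist of the disjoint unions of directed paths coloured by these words. If $p_m$ is the number of words of length $m$, the generating function is $\exp(\sum_{m\ge1}p_mx^m)$, so $(|\HH_n|/n!)^{1/n}\to b$.

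We have not tried to find the best constant $c$. Nor do we classify the minimal properties of the penultimate range, which is a further problem posed in \cite{LT2}.
\end{Remark}

\appendix

\section{Automorphisms of reduced structures}\label{app}

Exponential bounds for permutation groups without large alternating composition factors go back to Babai, Cameron and P\'alfy \cite{BCP}. Reduced structures can have such factors, so we must locate them and convert them into arrays.

Say that a group acting on $t$ points is {\em giant} if it induces at least $\Alt(t)$. Praeger and Saxl \cite{PS} proved that a primitive permutation group of degree $t$ that is not giant has order at most $4^t$. We also use the following observation.
\begin{quote}
$(*)$ Suppose $K$ is giant on $t\ge b+5$ points, $K_0$ is normal in $K$, and $K/K_0$ embeds in a direct power of $\Sym(b)$. Then $K_0$ is giant on those points.
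\end{quote}
Otherwise $K_0$ would act trivially. The simple group $\Alt(t)$ would then be a section of a direct power of $\Sym(b)$, hence of $\Sym(b)$, which is too small.

\begin{Lemma}\label{giant}
Let $B_1,\dots,B_t$ be disjoint subsets of $M$ of size $s\ge1$, where $t\ge3\lambda s^2$. Suppose $H\le\Aut(M)$ fixes every point outside $\bigcup B_i$, permutes the sets $B_i$, and is giant on them. Then $M$ has an excessive array.
\end{Lemma}

\begin{proof}
For $I\subseteq[t]$ with $|I|\le r(s^2+1)$, let $H_I$ be the pointwise stabilizer in $H$ of $\bigcup_{i\in I}B_i$. Apply $(*)$ with $K$ the subgroup that stabilizes each $B_i$, $i\in I$, as a set. It shows that $H_I$ is giant on the remaining sets.

For $i\notin I$, let $P(I,i)$ be the group induced on $B_i$ by the setwise stabilizer of $B_i$ in $H_I$. As $H$ is giant, the order of $P(I,i)$ depends only on $m=|I|$; call it $p_m$. Then $p_{m+1}$ divides $p_m$, and $p_0\le s!\le2^{s^2}$. So $p_m=p_{m+r}$ for some $m\le rs^2$. Fix $I$ of this size $m$.

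We claim that every $\pi\in P(I,i)$, extended by the identity, is an automorphism of $M$. Given $\abar$, choose $J\supseteq I$ of size $m+r$, with $i\notin J$, containing every $l\ne i$ such that $B_l$ meets $\abar$. Then $P(J,i)$ is a subgroup of $P(I,i)$ of the same order. So an element of $H_J$ induces $\pi$ on $B_i$, and it agrees with $\pi$ on $\abar$.

Now take distinct $i,j\notin I$, and $g\in H_I$ with $gB_i=B_j$. Let $\sigma$ be $g$ on $B_i$, $g^{-1}$ on $B_j$, and the identity elsewhere. Given $\abar$, choose $h\in H_I$ that interchanges $B_i$ and $B_j$ and stabilizes every other $B_l$ meeting $\abar$. On each $B_l$ with $l\notin I$ that meets $\abar$, the map $h^{-1}\sigma$ acts as a member of $P(I,l)$. Composing $h$ with these members gives an automorphism that agrees with $\sigma$ on $\abar$. So $\sigma$ is a swap. Thus $\{B_i:i\notin I\}$ is an array, and its length is at least $t-rs^2>\lambda s$.
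\end{proof}

\begin{proof}[Proof of Theorem~\ref{group}]
Choose $\kappa$ with $e^{\kappa\sqrt s}\ge3\lambda s^2$ for all $s\ge1$; in particular $e^\kappa>4$. For $G\le\Aut(M)$, put
$$\Phi(G)=\sum_\Delta\big(|\Delta|-\sqrt{|\Delta|}\big),$$
where $\Delta$ runs over the orbits of $G$ on $M$. We show by induction on $|G|$ that $\log|G|\le4\kappa\Phi(G)$. The theorem follows with $c_0=e^{4\kappa}$.

Assume $G$ is non-trivial, and let $\Delta_1,\dots,\Delta_q$ be its orbits with more than one point. For each $i$, choose a $G$-invariant partition $\Sigma_i$ of $\Delta_i$ into $t_i\ge2$ classes, each of size $b_i$, on which $G$ acts primitively. Let $N_i$ be the kernel of this action, and let $J_j=\{i:N_i=N_j\}$. For $i\in J_j$, each orbit of $N_j$ on $\Delta_i$ lies in a class of $\Sigma_i$. As the square root is subadditive,
$$\Phi(G)-\Phi(N_j)\ge\sum_{i\in J_j}\big(t_i\sqrt{b_i}-\sqrt{t_ib_i}\big)\ge\frac14\sum_{i\in J_j}t_i\sqrt{b_i}.$$
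So we are done by induction unless
$$\log|G/N_j|>\kappa\sum_{i\in J_j}t_i\sqrt{b_i}\qquad\hbox{for every }j.\eqno(\dagger)$$

Assume $(\dagger)$. By the Praeger--Saxl bound, $G$ is giant on every $\Sigma_j$. Since $\log|G/N_j|\le t_j\log t_j$, we also have $t_j\ge3\lambda b_j^2$. Number the orbits so that $t=t_1$ is greatest, and put $J=J_1$.

For $i\in J$ we have $t_i=t$. As $t\ge7$, every automorphism of $\Alt(t)$ or $\Sym(t)$ is induced by conjugation in $\Sym(t)$, so the actions of $G$ on these $\Sigma_i$ are equivalent. Taking unions of corresponding classes gives sets $B_1,\dots,B_t$ of size $s=\sum_{i\in J}b_i$, which $G$ permutes as it permutes $\Sigma_1$. By $(\dagger)$, $\log t>\kappa\sum_{i\in J}\sqrt{b_i}\ge\kappa\sqrt s$. Hence $t\ge3\lambda s^2$.

Let $i\notin J$. Every proper quotient of $G/N_i$ has order at most two, so $N_i\not\le N_1$. Being normal in $G$, the group $N_i$ is therefore giant on $\Sigma_1$. Let $K_i$ be the pointwise stabilizer of $\Delta_i$ in $G$. Then $N_i/K_i$ embeds in a direct power of $\Sym(b_i)$, and $b_i+5\le t_i\le t$. By $(*)$, $K_i$ is giant on $\Sigma_1$.

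If two normal subgroups of $G$ are giant on $\Sigma_1$, then so is their intersection, since it contains their commutator and $\Alt(t)$ is perfect. So $H=G\cap\bigcap_{i\notin J}K_i$ is giant on $B_1,\dots,B_t$, and it fixes all other points of $M$. By Lemma~\ref{giant}, $M$ is not $\lambda$-reduced, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP} L.~Babai, P.~J.~Cameron and P.~P.~P\'alfy, On the orders of primitive groups with restricted nonabelian composition factors, {\em J. Algebra} 79 (1982).

\bibitem{BBW1} J.~Balogh, B.~Bollob\'as and D.~Weinreich, The speed of hereditary properties of graphs, {\em J. Combin. Theory Ser. B} 79 (2000).

\bibitem{BBW2} J.~Balogh, B.~Bollob\'as and D.~Weinreich, The penultimate rate of growth for graph properties, {\em European J. Combin.} 22 (2001).

\bibitem{BBW3} J.~Balogh, B.~Bollob\'as and D.~Weinreich, A jump to the Bell number for hereditary graph properties, {\em J. Combin. Theory Ser. B} 95 (2005).

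\bibitem{Bo} B.~Bodor, Classification of $\omega$-categorical monadically stable structures, arXiv:2011.08793.

\bibitem{BBH} B.~Bodor, S.~Braunfeld and J.~E.~Hanson, Labelled growth rates of $\omega$-categorical structures and applications in choiceless set theory, arXiv:2509.12656.

\bibitem{Br} S.~Braunfeld, Monadic stability and growth rates of $\omega$-categorical structures, arXiv:1910.04380.

\bibitem{Hi} G.~Higman, Ordering by divisibility in abstract algebras, {\em Proc. London Math. Soc.} (3) 2 (1952).

\bibitem{La} A.~H.~Lachlan, $\aleph_0$-categorical tree-decomposable structures, {\em J. Symbolic Logic} 57 (1992).

\bibitem{LT1} M.~C.~Laskowski and C.~A.~Terry, Uniformly bounded arrays and mutually algebraic structures, {\em Notre Dame J. Form. Log.} 61 (2020).

\bibitem{LT2} M.~C.~Laskowski and C.~A.~Terry, Jumps in speeds of hereditary properties in finite relational languages, {\em J. Combin. Theory Ser. B} 154 (2022); arXiv:1803.10575.

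\bibitem{Ma} N.~M\"ahlmann, Forbidden induced subgraphs for bounded shrub-depth and the expressive power of MSO, {\em Proc. ICALP} 2025.

\bibitem{PS} C.~E.~Praeger and J.~Saxl, On the orders of primitive permutation groups, {\em Bull. London Math. Soc.} 12 (1980).

\bibitem{SZ} E.~R.~Scheinerman and J.~Zito, On the size of hereditary classes of graphs, {\em J. Combin. Theory Ser. B} 61 (1994).

\bibitem{ST} J.~H.~Schmerl and W.~T.~Trotter, Critically indecomposable partially ordered sets, graphs, tournaments and other binary relational structures, {\em Discrete Math.} 113 (1993).

\end{thebibliography}

\end{document}
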